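\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\ssp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ep{\varepsilon^{\perp}}
\def\hook{\lrcorner\,}
\def\Ker{\operatorname{Ker}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{A spectral gap for skew-symmetric prolongations of Lie algebras and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skew-symmetric prolongation of a subalgebra $\g\subseteq\so(n)$ is the kernel of the operator $Q$ on $\Lambda^3$ with quadratic form $\sum_i \operatorname{dist}(e_i\hook T,\g)^2$. For irreducible $\g$ we determine all the eigenvalues of $Q$ in $[0,1)$, together with their eigenspaces. It follows that the positive eigenvalues are at least $\frac14$ in every dimension, with equality only for $\ssp(2)\oplus\ssp(1)$. For reducible subalgebras there is no dimension-free bound, and we find the best constant in each dimension $n\ge8$. Applications include a sharp estimate of the skew-symmetric torsion of a $G$-connection in terms of the intrinsic torsion, and a lower bound for forms of higher degree.
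\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider a Riemannian manifold of dimension $n$ carrying a $G$-structure, and let $(\g,V)$ be the associated orthogonal representation. The metric connections with $3$-form torsion which preserve the structure are governed by the linear map
$$\ep:\Lambda^3V\to\g^{\perp}\otimes V,\qquad \ep(T)=\sum_{i=1}^n(e_i\hook T)_{\g^\perp}\otimes e_i ,$$
where $\{e_i\}$ is an orthonormal basis. Such a connection exists exactly when the intrinsic torsion lies in the image of $\ep$ \cite{FI,Fr}. Its torsion is then determined up to the \emph{skew-symmetric prolongation}
$$\g^{[1]}=\Ker\ep=\{T\in\Lambda^3V: v\hook T\in\g\ \text{for all } v\in V\}.$$

This kernel is well understood. After the treatment of several particular structures \cite{AF,FI,Iv}, Nagy \cite[Theorem 1.1]{Nagy} proved that $\g^{[1]}=0$ for every proper irreducible $\g\subset\so(V)$, except for the adjoint representations of compact simple Lie algebras, where $\g^{[1]}$ is spanned by the Cartan form. He also computed $\g^{[1]}$ for reducible representations. His proof rests on the classification of Berger algebras. Olmos and Reggiani \cite{OR} independently found a geometric proof which uses no classification, and the result is now called the skew-torsion holonomy theorem. Galaev \cite{Ga1,Ga2} extended the computation of $\g^{[1]}$ to all irreducible subalgebras of $\mathfrak{gl}(n,\C)$ and $\mathfrak{gl}(n,\R)$.

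These results say nothing about $3$-forms whose contractions are merely close to $\g$. That question concerns the lower part of the spectrum of
$$Q=(\ep)^{\star}\ep:\Lambda^3V\to\Lambda^3V,\qquad \langle QT,T\rangle=\sum_{i=1}^n\operatorname{dist}(e_i\hook T,\g)^2 .$$
We use throughout the inner product on forms for which the monomials in the $e_i$ are orthonormal, so that $0\le Q\le3$. Our main result describes the spectrum on the whole interval $[0,1)$.

\begin{teo}\label{main}
Let $\g\subset\so(V)$ be proper and irreducible. The eigenvalues of $Q$ which are smaller than $1$, and their eigenspaces, are exactly the following.
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|c|c|c|}\hline
\g&V&\text{eigenvalue}&\text{eigenspace}\\ \hline
\text{simple, of rank}\ge2&\g&0&\R\cdot\text{Cartan form}\\
\ssp(p)\oplus\ssp(q),\ p\ge2,\ p\geq q\ge1&\R^{4pq}&1-\frac1{2p}-\frac1{2q}&V\\
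\spin(7)&\R^8&\frac12&\R^{48}\\
\g_2&\R^7&\frac23&\R^{27}\\
\spin(9)&\R^{16}&\frac34&\R^{128}\\
\ssp(r),\ r\ge3&[\Lambda^2_0\C^{2r}]&\frac{r-2}{r-1}&\g\\
\ssp(r),\ r\ge2&\g&\frac r{r+1}&[\Lambda^2_0\C^{2r}]\\ \hline
\end{array}
\end{equation}
Here $[W]$ is the real form of $W$, and $\R^{4pq}=[\C^{2p}\otimes\C^{2q}]$. In particular $|\ep(T)|\ge|T|$ for all $T$ in $\Lambda^3V$ if $(\g,V)$ does not appear in \eqref{list}.
\end{teo}

The skew-torsion holonomy theorem is the part of Theorem \ref{main} which concerns the eigenvalue $0$. The threshold $1$ is an eigenvalue for $\mathfrak{u}(m)$, $m\ge2$, and is a limit of the eigenvalues in \eqref{list}. From now on $T_0$ denotes the orthogonal projection of a $3$-form $T$ onto $\g^{[1]}$. Reading off the smallest positive entry of the table gives a gap which is independent of the dimension.

\begin{teo}\label{gap}
If $\g\subseteq\so(V)$ is irreducible then
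$$\sum_{i=1}^n\operatorname{dist}(e_i\hook T,\g)^2\ \ge\ \frac14\,|T-T_0|^2$$
for all $T$ in $\Lambda^3V$. Equality holds for some $T\notin\g^{[1]}$ if and only if $(\g,V)=(\ssp(2)\oplus\ssp(1),\R^8)$. For adjoint representations $\frac14$ can be replaced by $\frac23$.
\end{teo}

Thus a proper irreducible subalgebra has to be an adjoint representation as soon as a single $3$-form satisfies $|\ep(T)|<\frac12|T|$. Without irreducibility there is no dimension-free gap, but the best constant can still be computed.

\begin{teo}\label{general}
Let $n=\dim V\ge3$, let $N$ be the largest integer with $\frac12N(N+1)\le n$, and put
$$\delta_n=\min\Big\{\frac14,\ \frac2{N-1}\Big\}.$$
For every subalgebra $\g\subseteq\so(V)$ and every $T$ in $\Lambda^3V$ we have $|\ep(T)|^2\ge\delta_n|T-T_0|^2$. The constant $\delta_n$ is optimal for each $n\ge8$.
\end{teo}

So $\delta_n=\frac14$ for $n\le54$, whereas $\delta_n\sim\sqrt{2/n}$ for large $n$. All the eigenvalues in $(0,\frac14)$ are listed in Proposition \ref{red}.

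As a first application, the uniqueness of connections with skew-symmetric torsion becomes an a priori estimate.

\begin{teo}\label{conn}
Let $(M^n,g)$, $n\geq 3$, carry a $G$-structure with intrinsic torsion $\eta$, and assume that some $G$-connection has $3$-form torsion. Exactly one such connection has its torsion $T$ orthogonal to $\g^{[1]}$ at each point. It satisfies, pointwise:
\begin{itemize}
\item[(i)] $|T|\le2\delta_n^{-1/2}|\eta|$;
\item[(ii)] $|T|\le4|\eta|$ if $\g$ is irreducible;
\item[(iii)] $|T|\le2|\eta|$ if $\g$ is irreducible and does not appear in \eqref{list}.
\end{itemize}
Equality holds in (ii), with $\eta\neq0$, for an $Sp(2)Sp(1)$-structure on $S^1\times S^7$.
\end{teo}

The second application strengthens the vanishing of the higher prolongations, on which the proof of the Pl\"ucker type conjecture in \cite{Nagy} is based.

\begin{teo}\label{higher}
Let $\g\subset\so(V)$ be proper and irreducible. If $p\ge4$, every $T$ in $\Lambda^pV$ satisfies
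$$\sum_{i_1<\dots<i_{p-2}}\operatorname{dist}(e_{i_1}\hook\ldots e_{i_{p-2}}\hook T,\g)^2\ \ge\ \frac{p(p-1)}{24}\,|T|^2 .$$
\end{teo}

The proofs use neither the holonomy classification nor the theorem of \cite{Nagy,OR}. We transfer the problem to $\g\otimes V$, where the relevant operator is expressed through Casimir operators. Its main term is, up to sign, the conformal weight operator of the adjoint representation. The computation of conformal weights from Casimir eigenvalues is due to Fegan \cite{Fe}; see Semmelmann and Weingart \cite{SW} for special holonomy. Related Casimir identities occur in \cite{Ko} and \cite{Nagy}. The opposite end of the spectrum on $\g\otimes V$ is the space of weak curvature tensors, studied by Leistner \cite{Le}. For individual structures such as $G_2$, $Spin(7)$ and $Sp(p)Sp(1)$, the entries of \eqref{list} can also be extracted from the known decompositions of $\Lambda^3V$ (see \cite{FI,Iv,MC}). What is new, to the best of our knowledge, is the completeness of the list and the uniform sharp bounds.

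Section 2 contains the Casimir formula and the facts on weights that we need. In Section 3 we prove Theorems \ref{main} and \ref{gap}, first for simple algebras and then for tensor products, and we deduce Theorem \ref{general}. Theorems \ref{conn} and \ref{higher} are proved in Sections 4 and 5.

\section{Prolongations and Casimir operators}
\subsection{The alternation map}
We identify $x$ in $\Lambda^2V$ with the endomorphism $v\mapsto v\hook x$, so that $\langle x,y\rangle=-\frac12\tr(xy)$. Let $\g\subseteq\so(V)$ be any subalgebra and let $\{x_b\}$ be an orthonormal basis of $\g$. The alternation map
$$a:\g\otimes V\to\Lambda^3V,\qquad a(x\otimes v)=v\wedge x$$
has adjoint $\varepsilon(T)=\sum_i(e_i\hook T)_\g\otimes e_i$. Since $\sum_i|e_i\hook T|^2=3|T|^2$, we have $a\varepsilon=3-Q$. We shall mostly work with
$$A=\varepsilon a:\g\otimes V\to\g\otimes V .$$
It satisfies $0\le A\le3$. For $m>0$, the map $a$ identifies the $m$-eigenspace of $A$ with the $(3-m)$-eigenspace of $Q$.

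Let $F(\g)\subseteq\Lambda^3V$ be the sum of the eigenspaces of $Q$ with eigenvalue smaller than $1$. It corresponds to the eigenvalues of $A$ larger than $2$.

\begin{lema}\label{mono}
The following hold:
\begin{itemize}
\item[(i)] if $\g\subseteq\g'$, then $F(\g)$ is isomorphic to a $\g$-submodule of $F(\g')$;
\item[(ii)] $F(\mathfrak{u}(m))=0$.
\end{itemize}
\end{lema}
\begin{proof}
(i) The operator $Q'$ of $\g'$ satisfies $Q'\le Q$. A non-zero $T$ in $F(\g)\cap F(\g')^\perp$ would give $|T|^2\le\langle Q'T,T\rangle\le\langle QT,T\rangle<|T|^2$. Hence the orthogonal projection $F(\g)\to F(\g')$, which is $\g$-equivariant, is injective.

(ii) Complexify and use a unitary frame. The algebra $\mathfrak{u}(m)$ corresponds to the $2$-forms of type $(1,1)$. A monomial of type $(2,1)$ or $(1,2)$ has three non-zero contractions, of which exactly one is not of type $(1,1)$, so $Q=1$ on these types. Similarly $Q=3$ on the types $(3,0)$ and $(0,3)$.
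\end{proof}

\subsection{A Casimir formula}
For a $\g$-module $W$ let $C_W$ be the action of $-\sum_bx_b^2$. Define $\sigma:\g\otimes V\to V$ and $K:\g\otimes V\to\g\otimes V$ by
$$\sigma(x\otimes v)=xv,\qquad K(x\otimes v)=\sum_b[x_b,x]\otimes x_bv .$$
Then $\sigma\sigma^\star=C_V$ and
\begin{equation}\label{Kcas}
K=\tfrac12\big(C_\g\otimes1+1\otimes C_V-C_{\g\otimes V}\big).
\end{equation}

\begin{pro}\label{formula}
For all $x,y$ in $\g$ and $v,w$ in $V$ we have
\begin{equation}\label{bil}
\langle(A-1)(x\otimes v),y\otimes w\rangle=-\langle xw,yv\rangle .
\end{equation}
Moreover $A=1+K-\sigma^\star\sigma$. In particular $A\le1+K$.
\end{pro}
\begin{proof}
Equation \eqref{bil} follows from
$$\langle v\wedge x,w\wedge y\rangle=\langle x,v\hook(w\wedge y)\rangle=\langle v,w\rangle\langle x,y\rangle-\langle w\hook x,v\hook y\rangle .$$
Next,
$$-\langle xw,yv\rangle=\langle xyv,w\rangle=\langle[x,y]v,w\rangle-\langle xv,yw\rangle .$$
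Since $[x,y]$ lies in $\g$, it equals $\sum_b\langle[x_b,x],y\rangle x_b$. The first term on the right is therefore $\langle K(x\otimes v),y\otimes w\rangle$, and the second is $-\langle\sigma(x\otimes v),\sigma(y\otimes w)\rangle$.
\end{proof}

Suppose now that $V$ is irreducible. Let $\g=\g_1\oplus\dots\oplus\g_k$ be an orthogonal sum of non-zero ideals such that $C_\g$ is a scalar $2h_i$ on each $\g_i$. The Casimir operator of $\g_i$ on $V$ is symmetric and commutes with $\g$, so it is a scalar $\mu_i$. Taking traces gives
\begin{equation}\label{mu}
\mu_i=\frac{2\dim\g_i}{n}.
\end{equation}
Let $\sigma_i$ be the restriction of $\sigma$ to $\g_i\otimes V$, and let $E=\bigoplus_i\sigma_i^\star(V)$.

\begin{pro}\label{block}
The splitting $\g\otimes V=E\oplus\bigoplus_i\Ker\sigma_i$ is orthogonal and invariant under $A$. On $\Ker\sigma_i$ we have $A=1+K$. On $E\cong\R^k\otimes V$ the operator $A$ is given by the matrix
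\begin{equation}\label{matrix}
m_{il}=(1+h_i)\delta_{il}-\sqrt{\mu_i\mu_l}.
\end{equation}
In particular this matrix is positive semi-definite.
\end{pro}
\begin{proof}
The maps $u_i=\mu_i^{-1/2}\sigma_i^\star$ are equivariant isometric embeddings of $V$. The operator $K$ is symmetric and preserves $\g_i\otimes V$, and \eqref{Kcas} gives $Ku_i=h_iu_i$. Finally $\sigma^\star\sigma$ vanishes on $\Ker\sigma_i$, and $\sigma^\star\sigma u_l=\sum_i\sqrt{\mu_i\mu_l}\,u_i$.
\end{proof}

\subsection{Representations with small Casimir eigenvalue}
Let $\s$ be a compact simple Lie algebra with highest root $\theta$ and half-sum of positive roots $\rho$. The fundamental weights $\omega_i$ are numbered as in \cite{Bou}. We normalise the invariant inner product by $(\theta,\theta)=2$ and put
$$c(\nu)=(\nu,\nu+2\rho),\qquad c(\theta)=2h^\vee .$$
The irreducible complex module with highest weight $\nu$ is denoted by $V_\nu$. The index of a real or complex module $W$ is $j(W)=\frac14\tr_W(\theta^\vee)^2$, the trace being taken on the complexification if $W$ is real. It is additive, and
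\begin{equation}\label{index}
j(V_\nu)=\frac{c(\nu)\dim V_\nu}{2\dim\s}.
\end{equation}

If $W$ is real and non-trivial then $j(W)\ge1$. Indeed, under the copy of $\su(2)$ attached to $\theta$, the module $W_\C$ contains either an irreducible summand of dimension at least $3$ or two summands of dimension $2$.

When $\s$ is an ideal of $\g\subseteq\so(V)$, its induced inner product is $j=j(V)$ times the normalised one. Its Casimir operator therefore acts on $V_\nu$ by $c(\nu)/j$. If $V_\C$ is a multiple of $V_\lambda$ as an $\s$-module, \eqref{Kcas} shows that $K$ acts on the $V_\nu$-isotypic part of $(\s\otimes V)_\C$ by
\begin{equation}\label{Knu}
K_\nu=\frac{c(\theta)+c(\lambda)-c(\nu)}{2j}.
\end{equation}

We shall use two standard facts.
\begin{itemize}
\item[(a)] If $V_\lambda$ is self-dual then $2\lambda$ lies in the root lattice, and $V_\lambda$ is orthogonal or symplectic according as $\lambda(2\rho^\vee)$ is even or odd \cite[Ch.~VIII, \S7]{Bou}. This parity depends only on $\lambda$ modulo the root lattice.
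\item[(b)] The multiplicity of $V_\nu$ in $\s_\C\otimes V_\lambda$ is the dimension of the space of $x$ in $\s_\C$ of weight $\nu-\lambda$ such that $\operatorname{ad}(X_\alpha)^{\lambda(\alpha^\vee)+1}x=0$ for all simple root vectors $X_\alpha$ \cite{PRV}. In particular, $V_\lambda$ occurs exactly once when $\lambda$ is fundamental.
\end{itemize}

\begin{lema}\label{small}
Let $\nu\ne0$ be dominant with $c(\nu)<c(\theta)$. Then $\nu$ is fundamental. If moreover $2\nu$ lies in the root lattice, then $V_\nu$ is self-dual and, up to automorphisms of $\s$, is one of the following:
\begin{itemize}
\item[(O)] the orthogonal modules $(\so(N),\C^N)$ for $N\ge5$, $(\spin(7),\C^8)$, $(\spin(9),\C^{16})$, $(\g_2,\C^7)$, $(\mathfrak f_4,\C^{26})$, and $(\ssp(r),\Lambda^2_0\C^{2r})$ for $r\ge3$;
\item[(S)] the symplectic modules $(\ssp(r),\C^{2r})$ for $r\ge1$, $(\ssp(3),\C^{14})$ with $\nu=\omega_3$, $(\su(6),\C^{20})$, $(\spin(11),\C^{32})$, $(\spin(12),\C^{32})$, $(\spin(13),\C^{64})$, and $(\mathfrak e_7,\C^{56})$.
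\end{itemize}
We have $c(\nu)\ge h^\vee$ in (O), and $c(\nu)\ge\frac32h^\vee$ for all the entries of (S) except the first.
\end{lema}
\begin{proof}
The values of $c$ on the fundamental weights are obtained from the tables in \cite{Bou}.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|l|}\hline
\s&h^\vee&c(\omega_k)\\ \hline
\su(N)&N&k(N-k)(N+1)/N\\
\ssp(r)&r+1&k(2r+2-k)/2\\
\so(N),\ N\ge7&N-2&k(N-k)\text{ on }\Lambda^k,\quad N(N-1)/8\text{ on spinors}\\
\g_2&4&4,\ 8\\
\mathfrak f_4&9&12,\ 18,\ 24,\ 36\\
\mathfrak e_6&12&\frac{52}3,\ 24,\ \frac{100}3,\ 48\\
\mathfrak e_7&18&\frac{57}2,\ 36,\ \frac{105}2,\ 56,\ 72,\ \frac{165}2,\ 108\\
\mathfrak e_8&30&\text{at least }60\\ \hline
\end{array}$$
For dominant weights, $c(\nu+\nu')=c(\nu)+c(\nu')+2(\nu,\nu')$ with $(\nu,\nu')\ge0$. Outside the first two rows $c(\omega_k)\ge h^\vee$. In the first row $c(\omega_k)\ge N-\frac1N$ and $(\omega_k,\omega_l)\ge\frac1N$. In the second row $c(\omega_k)\ge r+\frac12$ and $(\omega_k,\omega_l)\ge\frac12$. In every case $c(\omega_k+\omega_l)\ge2h^\vee$, so $\nu$ is fundamental.

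Now assume that $2\nu$ lies in the root lattice. For $\su(N)$ this means $k=N/2$, and then $c(\nu)<2N$ leaves $N=2,4,6$. For $\ssp(r)$ we find $k=1,2$, or $k=r=3$. For $\so(N)$ we find the vector module and the spinor modules with $N\le14$; the lattice condition excludes $N=10,14$. It also excludes the $27$-dimensional modules of $\mathfrak e_6$. Triality and the isomorphisms $\su(2)=\ssp(1)$, $\ssp(2)=\so(5)$, $\su(4)=\so(6)$ now give (O) and (S).

The bound in (O) is read from the table. For the last six entries of (S) the pairs $(h^\vee,c(\nu))$ are
$$(4,\tfrac{15}2),\quad(6,\tfrac{21}2),\quad(9,\tfrac{55}4),\quad(10,\tfrac{33}2),\quad(11,\tfrac{39}2),\quad(18,\tfrac{57}2).\qedhere$$
\end{proof}

Next we decompose $\s_\C\otimes V_\lambda$ for the modules in (O), using (b). In each block of the table below the first summand is $V_\lambda$ itself. There $A=1+(h^\vee-c(\lambda))/j$ by Proposition \ref{block}. On the other summands $A=1+K_\nu$, with $K_\nu$ given by \eqref{Knu}.
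\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|l|c|c|c|}\hline
\s&\dim\s&c(\theta)&j&\text{summand}&\text{dimension}&c&A\\ \hline
\so(N)&\binom N2&2N-4&1&\C^N&N&N-1&0\\
&&&&\Lambda^3\C^N&\binom N3&3N-9&3\\
&&&&\text{Cartan product}&\frac13N(N^2-4)&3N-3&0\\ \hline
\spin(7)&21&10&1&\omega_3&8&21/4&3/4\\
&&&&\omega_1+\omega_3&48&49/4&5/2\\
&&&&\omega_2+\omega_3&112&69/4&0\\ \hline
\spin(9)&36&14&2&\omega_4&16&9&0\\
&&&&\omega_1+\omega_4&128&18&9/4\\
&&&&\omega_2+\omega_4&432&25&1/2\\ \hline
\g_2&14&8&1&\omega_1&7&4&1\\
&&&&2\omega_1&27&28/3&7/3\\
&&&&\omega_1+\omega_2&64&14&0\\ \hline
\mathfrak f_4&52&18&3&\omega_4&26&12&0\\
&&&&\omega_3&273&24&2\\
&&&&\omega_1+\omega_4&1053&32&2/3\\ \hline
\ssp(r)&r(2r+1)&2r+2&r-1&\omega_2&(r-1)(2r+1)&2r&0\\
&&&&2\omega_1&r(2r+1)&2r+2&2+\frac1{r-1}\\
&&&&\omega_1+\omega_3&d_1&4r&1+\frac1{r-1}\\
&&&&2\omega_1+\omega_2&d_2&4r+4&1-\frac1{r-1}\\ \hline
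\end{array}
\end{equation}
Here
$$d_1=\tfrac12(4r^2-1)(r-2)(r+1),\qquad d_2=\tfrac12r(2r+1)(2r+3)(r-1).$$
The module $\Lambda^3\C^N$ is adjoint for $N=5$, is the sum of two non-self-dual modules for $N=6$, and is irreducible for $N\ge7$. Each block can be checked against the identity $\tr A=(n-2)\dim\g$.

\section{Structure results}
In the first two subsections $V$ is irreducible and $V_\C$ is irreducible as well. The remaining irreducible representations are dealt with by Lemma \ref{mono}.

\subsection{Simple Lie algebras}
The idea is that an eigenvalue of $A$ above $2$ forces a small Casimir eigenvalue either on $V$ or on the eigenspace. Table \eqref{table} then settles both cases.

\begin{pro}\label{simple}
Let $\g$ be simple and $V_\C=V_\lambda$. If $F(\g)\ne0$, then $V_\lambda$ either belongs to (O) or is adjoint. In the adjoint case the eigenvalues of $A$ above $2$ are:
\begin{itemize}
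\item[(i)] $3$, on the line of invariants in $\g\otimes\g$;
\item[(ii)] $2+\frac1{r+1}$, on one copy of $[\Lambda^2_0\C^{2r}]$, when $\g=\ssp(r)$ with $r\ge2$.
\end{itemize}
\end{pro}
\begin{proof}
If $c(\lambda)<c(\theta)$, then $V_\lambda$ belongs to (O) by Lemma \ref{small}. We therefore assume $c(\lambda)\ge c(\theta)$.

Put $\ell=n/\dim\g$, so that $2j=\ell\,c(\lambda)$ by \eqref{index}. The positivity of \eqref{matrix}, with $k=1$, reads $j+h^\vee\ge c(\lambda)$, that is
$$(2-\ell)\,c(\lambda)\le c(\theta).$$
Hence $\ell\ge1$.

Let $V_\nu$ be a summand of a complexified eigenspace of $A$ with eigenvalue above $2$. Since $A\le1+K$, we have $K_\nu>1$. By \eqref{Knu} this means
\begin{equation}\label{key}
c(\theta)-c(\nu)>(\ell-1)\,c(\lambda)\ge0 .
\end{equation}
The adjoint module is self-dual, so the multiplicity of $V_\nu$ in $\g_\C\otimes V_\lambda$ equals that of $V_\lambda$ in $\g_\C\otimes V_\nu$. If $\nu=0$, it follows that $V_\lambda$ is adjoint and that this multiplicity is one.

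Suppose that $\nu\ne0$. The difference $\nu-\lambda$ lies in the root lattice and $V_\lambda$ is orthogonal. By (a), \eqref{key} and Lemma \ref{small}, the module $V_\nu$ belongs to (O), after applying an automorphism of $\g$ if necessary. Then $c(\nu)\ge\frac12c(\theta)$, and \eqref{key} gives
$$(\ell-1)\,c(\lambda)<\tfrac12c(\theta)\le\tfrac12c(\lambda).$$
Thus $V_\lambda$ is a self-dual summand of $\g_\C\otimes V_\nu$, different from $V_\nu$, of dimension less than $\frac32\dim\g$. In \eqref{table} the only such summands are $\Lambda^3\C^5$ for $\so(5)=\ssp(2)$ and $V_{2\omega_1}$ for $\ssp(r)$, $r\ge3$. Both are adjoint and occur once.

So $V_\lambda$ is adjoint, and either $\nu=0$, or $\g=\ssp(r)$ and $\nu=\omega_2$. Conversely, each of these summands occurs once in $\g_\C\otimes\g_\C$ and lies in $\Ker\sigma$. Since $j=h^\vee$, on it
$$A=1+K_\nu=3-\frac{c(\nu)}{c(\theta)},$$
which equals $3$ and $3-\frac r{r+1}$ respectively.
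\end{proof}

\subsection{Tensor products}
\begin{lema}\label{soso}
For $p,q\ge3$, the representation of $\g=\so(p)\oplus\so(q)$ on $\R^p\otimes\R^q$ has $F(\g)=0$.
\end{lema}
\begin{proof}
The inner product induced on $\g_1=\so(p)$ is $q$ times the standard one. Hence $h_1=\frac{p-2}q$ and $\mu_1=\frac{p-1}q$, and symmetrically for $\g_2=\so(q)$. The matrix \eqref{matrix} is positive semi-definite with trace $2-\frac1p-\frac1q$, so $A<2$ on $E$.

Let $A^0,K^0,\sigma^0$ be the operators of $(\so(p),\R^p)$. On $\Ker\sigma^0$ we have $K^0=A^0-1\le2$. On $\Ker\sigma_1=\Ker\sigma^0\otimes\R^q$ we have $K=\frac1qK^0\otimes1$, whence $A\le1+\frac2q<2$. The same argument applies to $\Ker\sigma_2$.
\end{proof}

\begin{lema}\label{spsp}
For $\g=\ssp(p)\oplus\ssp(q)$ acting on $[\C^{2p}\otimes\C^{2q}]$, the only eigenvalue of $A$ above $2$ is $2+\frac1{2p}+\frac1{2q}$. Its eigenspace is isomorphic to $V$.
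\end{lema}
\begin{proof}
For the ideal $\g_1=\ssp(p)$ we have $j=q$, so $h_1=\frac{p+1}q$ and $\mu_1=\frac{2p+1}{2q}$, and symmetrically for $\g_2$. In \eqref{matrix} we obtain
$$m_{11}=1+\frac1{2q},\qquad m_{22}=1+\frac1{2p},\qquad m_{12}^2=m_{11}m_{22}.$$
The eigenvalues on $E$ are therefore $0$ and $2+\frac1{2p}+\frac1{2q}$.

Next,
$$\ssp(p)_\C\otimes\C^{2p}=V_{\omega_1}\oplus V_{3\omega_1}\oplus V_{\omega_1+\omega_2},$$
the last summand being absent when $p=1$. The values of $c$ on these summands are $p+\frac12$, $3p+\frac92$ and $3p+\frac32$. By \eqref{Knu}, on $\Ker\sigma_1$ the operator $A$ equals $1-\frac1q$ on the second summand and $1+\frac1{2q}$ on the third. The situation on $\Ker\sigma_2$ is symmetric.
\end{proof}

\begin{pro}\label{subsp}
Let $\s\subsetneq\ssp(p)$ be a simple subalgebra acting irreducibly on $\C^{2p}$, and let $q\ge1$. The representation of $\g=\s\oplus\ssp(q)$ on $[\C^{2p}\otimes\C^{2q}]$ has $F(\g)=0$.
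\end{pro}
\begin{proof}
By Lemmas \ref{mono} and \ref{spsp}, $F(\g)$ is zero or isomorphic to $V$. It is therefore enough to prove $A\le2$ on the $V$-isotypic part of $\g\otimes V$.

Write $\C^{2p}=V_\lambda$ and
$$d=2p\ge4,\qquad u=\dim\s,\qquad\kappa=\frac{h^\vee}{c(\lambda)},\qquad t=\frac{(1-\kappa)u}d .$$
If $c(\lambda)\ge c(\theta)$ then $\kappa\le\frac12$. Otherwise $V_\lambda$ is one of the last six entries of (S). In both cases $\kappa\le\frac23$, so $t\ge\frac u{3d}$.

By \eqref{mu} and the computations in Lemma \ref{spsp},
$$\mu_1=\frac u{dq},\qquad h_1=\kappa\mu_1,\qquad\mu_2=\frac{2q+1}d,\qquad h_2=\frac{2q+2}d .$$
The entries of \eqref{matrix} are thus
$$m_{11}=1-\frac tq,\qquad m_{22}=1+\frac1d,\qquad m_{12}^2=\Big(2+\frac1q\Big)\frac u{d^2}\le\frac{3u}{d^2}.$$
The numbers $d,u,t$ do not depend on $q$, and the matrix is positive semi-definite for every $q$. Taking $q=1$ gives
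\begin{equation}\label{q1}
\frac{3u}{d^2}\le(1-t)\Big(1+\frac1d\Big).
\end{equation}
In particular $t<1$. Inserting $t\ge\frac u{3d}$ in \eqref{q1} yields $u\le\frac{3d(d+1)}{d+10}$. This implies
$$3u\le d(d-1).$$
Indeed, $9(d+1)\le(d-1)(d+10)$ for $d\ge6$, while for $d=4$ the integer $u$ is at most $\frac{30}7$, hence at most $4$.

Return to an arbitrary $q$. The matrix $(2\delta_{il}-m_{il})$ has positive diagonal entries, and its determinant is at least $1-\frac1d-\frac{3u}{d^2}\ge0$. Hence $A\le2$ on $E$.

It remains to consider copies of $V$ in $\Ker\sigma_1\oplus\Ker\sigma_2$. By (b) there is none in $\Ker\sigma_2$, and there is none in $\Ker\sigma_1$ if $\lambda$ is fundamental. If $\lambda$ is not fundamental, then $\kappa\le\frac12$ by Lemma \ref{small}. On any such copy \eqref{Knu} then gives
$$A=1+h_1\le1+\frac{\kappa u}d\le1+t<2 .\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}\\
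If $V_\C$ is reducible, then $\g$ commutes with an orthogonal complex structure, and $F(\g)=0$ by Lemma \ref{mono}. We may thus assume that $V_\C$ is irreducible. Then $\g$ is semisimple and $V_\C=U_1\otimes\dots\otimes U_k$, where $U_i$ is a non-trivial self-dual irreducible module of the $i$-th simple ideal. The number of symplectic factors is even.

For $k=1$, Proposition \ref{simple} and table \eqref{table} give all the rows of \eqref{list} except the second. Here we use that $a$ maps the invariant line in $\g\otimes\g$ to the line of the Cartan form.

Let $k\ge2$. If some $U_i$ is orthogonal, or if all the factors are symplectic and $k\ge4$, they can be grouped into two orthogonal modules. Then $V=\R^p\otimes\R^q$ with $p,q\ge3$ and $\g\subseteq\so(p)\oplus\so(q)$. So $F(\g)=0$ by Lemmas \ref{mono} and \ref{soso}.

In the remaining case $k=2$ and $\g\subseteq\ssp(p)\oplus\ssp(q)$. If equality holds, Lemma \ref{spsp} gives the second row of \eqref{list}; the case $p=q=1$ is $\so(4)$, which is not proper. If not, after exchanging the factors if necessary, we have $\g\subseteq\s\oplus\ssp(q)$ with $\s$ as in Proposition \ref{subsp}. Then $F(\g)=0$ by that proposition and Lemma \ref{mono}.\qed

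\medskip
\noindent{\bf Proof of Theorem \ref{gap}:}\\
For $\g=\so(V)$ we have $T=T_0$ and there is nothing to prove. Otherwise the positive eigenvalues of $Q$ either appear in \eqref{list} or are at least $1$. The smallest value in the second row is $\frac14$, attained only for $(p,q)=(2,1)$. All the other positive entries are at least $\frac12$, and those of adjoint representations are at least $\frac23$.\qed

\subsection{Reducible representations}
Let now $\g\subseteq\so(V)$ be arbitrary. Fix an orthogonal splitting $V=\bigoplus_kV_k$ into irreducible summands, and let $\pi_k:\g\to\so(V_k)$ be the restriction map. We call $V_k$ an \emph{adjoint summand} if $\pi_k(\g)$ is simple and $V_k$ is its adjoint representation. In that case $\s_k=(\Ker\pi_k)^\perp$ is a simple ideal of $\g$. We write $h_k^\vee$ for its dual Coxeter number and $j_k$ for the index of the $\s_k$-module $V_k^\perp$.

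\begin{pro}\label{red}
The eigenvalues of $Q$ in $(0,\frac14)$, counted with multiplicity, are the numbers
$$\frac{2j_k}{h_k^\vee+j_k},$$
where $V_k$ runs over the adjoint summands with $0<7j_k<h_k^\vee$.
\end{pro}
\begin{proof}
Put $S=A-1$. We have to find the eigenvalues of $S$ in $(\frac74,2)$. By \eqref{bil}, $S$ preserves each space $\g\otimes V_k$, and on it
\begin{equation}\label{compress}
S=(\pi_k\otimes1)^\star S_k(\pi_k\otimes1),
\end{equation}
where $S_k$ is the corresponding operator of $(\pi_k(\g),V_k)$. The map $\pi_k$ does not increase norms, so $S_k\le\frac74$ implies $S\le\frac74$ on $\g\otimes V_k$. If $\dim V_k\le2$, then $S_k=-1$. By Theorem \ref{main} only three cases are left.

\smallskip
(1) \emph{$V_k$ is an adjoint summand.} This includes $(\so(3),\R^3)$. On $\s_k$ the map $\pi_k$ multiplies squared norms by
$$b=\frac{j(V_k)}{j(V)}=\frac{h_k^\vee}{h_k^\vee+j_k}.$$
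By \eqref{compress}, $S$ is equivalent to $bS_k\oplus0$ on $\g\otimes V_k$. By Proposition \ref{simple}, $S_k$ has the simple eigenvalue $2$ and its other eigenvalues are at most $\frac43$. The only candidate is thus $2b$, which lies in $(\frac74,2)$ if and only if $0<7j_k<h_k^\vee$. The corresponding eigenvalue of $Q$ is $2-2b$, as stated.

\smallskip
(2) \emph{$\pi_k(\g)=\so(V_k)$ and $\dim V_k\ge5$.} Again $S$ is equivalent to $bS_k\oplus0$, now with $b=(1+j(V_k^\perp))^{-1}$. The index of a real module is zero or at least $1$, so $b=1$ or $b\le\frac12$. The eigenvalues of $S_k$ are $2$ and $-1$, so this case contributes nothing.

\smallskip
(3) \emph{$\pi_k(\g)=\so(4)$ and $\dim V_k=4$.} As in (2), $\pi_k\pi_k^\star$ acts on $\Lambda^2_\pm V_k$ by scalars $b_\pm$, each equal to $1$ or at most $\frac12$. If $b_+=b_-=1$, then $S$ is equivalent to $S_k\oplus0$ and nothing is contributed.

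Otherwise $b_++b_-\le\frac32$. Let $\Pi$ be the orthogonal projection of $\Lambda^2V_k\otimes V_k$ onto $\varepsilon(\Lambda^3V_k)$, so that $S_k=3\Pi-1\le2\Pi$. In dimension $4$ every contraction of a $3$-form is a simple $2$-form, so its components in $\Lambda^2_\pm V_k$ have equal norms. Therefore
$$\Pi(\pi_k\pi_k^\star\otimes1)\Pi=\tfrac12(b_++b_-)\Pi .$$
The operator on the left has the same norm as $(\pi_k\otimes1)^\star\Pi(\pi_k\otimes1)$. By \eqref{compress} we conclude that $S\le b_++b_-\le\frac32$ on $\g\otimes V_k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}:}\\
Suppose that $Q$ has an eigenvalue in $(0,\frac14)$. Let $\s=\s_k$, $h=h_k^\vee$ and $j_k$ be as in Proposition \ref{red}. Since $j_k\ge1$, we have $h\ge8$, and the eigenvalue is at least $\frac2{h+1}$.

The algebra $\s$ is not exceptional. Indeed, for $\g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$, a non-trivial module $V_\nu$ has $c(\nu)\ge h$ and has dimension at least $7,26,27,56,248$ respectively. In each case this dimension exceeds $\frac27\dim\s$, so \eqref{index} would give $7j_k>h$.

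Hence $\s$ is $\so(h+2)$, $\su(h)$ or $\ssp(h-1)$. In the first case $\dim V_k^\perp\ge h+2$, so
$$n\ge\tfrac12(h+2)(h+1)+h+2=\tfrac12(h+2)(h+3).$$
In the other two cases $n\ge\dim\s\ge h^2-1\ge\frac12(h+2)(h+3)$, because $h\ge8$. Thus $h+2\le N$, and the eigenvalue is at least $\frac2{N-1}$. This proves the inequality.

For optimality, let $n\ge8$. If $N\le9$, take $\ssp(2)\oplus\ssp(1)$ acting on $\R^8$ plus a trivial module. By \eqref{compress}, $\frac14$ is still an eigenvalue of $Q$. If $N\ge10$, take $\so(N)$ acting on $\Lambda^2\R^N\oplus\R^N$ plus a trivial module. Proposition \ref{red}, with $h_k^\vee=N-2$ and $j_k=1$, gives the eigenvalue $\frac2{N-1}$.\qed

\section{Estimates for connections with totally skew-symmetric torsion}
Let $\nabla$ be the Levi-Civita connection of $(M^n,g)$. The intrinsic torsion of a $G$-structure is $\eta_X=(D_X-\nabla_X)_{\g^\perp}$, where $D$ is any $G$-connection. We set $|\eta|^2=\sum_i|\eta_{e_i}|^2$, using the norm of $2$-forms. The metric connection with torsion $3$-form $T$ is $\nabla_X+\frac12X\hook T$. It is a $G$-connection if and only if
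\begin{equation}\label{char}
\ep(T)=2\eta .
\end{equation}

\noindent{\bf Proof of Theorem \ref{conn}:}\\
The space $\g^{[1]}$ is $G$-invariant, so it defines a smooth subbundle of $\Lambda^3M$. Two solutions of \eqref{char} differ by a section of this subbundle, hence exactly one solution is orthogonal to it. For that solution $T_0=0$ and $|\ep(T)|^2=4|\eta|^2$. Parts (i), (ii) and (iii) now follow from Theorems \ref{general}, \ref{gap} and \ref{main} respectively.

For the last claim, rescale the flat $Sp(2)Sp(1)$-structure on $\R^8\setminus\{0\}$ so that its metric becomes $|x|^{-2}$ times the flat one. The new structure descends to the quotient $S^1\times S^7$ by $x\mapsto2x$. The formula for the conformal change of the Levi-Civita connection gives
$$\eta_X=(X\wedge\vartheta)_{\g^\perp},\qquad\vartheta=\pm d\log|x|\ne0 .$$

Let $\Phi$ be the fundamental $4$-form of the structure. The proof of Lemma \ref{spsp} exhibits irreducible summands of $\Lambda^3\R^8$ of dimensions $8$, $32$ and $16$, and these exhaust it. So $V$ occurs once in $\Lambda^3V$, and $\{v\hook\Phi:v\in V\}$ is the eigenspace of $Q$ for the eigenvalue $\frac14$.

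The module $\g^\perp\cong\R^5\otimes\R^3$ is irreducible and does not occur in $\g$. Contraction with $\Phi$, a symmetric equivariant endomorphism of $\Lambda^2V$, therefore acts on $\g^\perp$ as a scalar. It follows that $\ep(\vartheta\hook\Phi)$ is a constant multiple of $\eta$. This multiple is non-zero because $\ep$ is injective. Hence a constant multiple $T$ of $\vartheta\hook\Phi$ solves \eqref{char}, and $4|\eta|^2=\frac14|T|^2\neq0$.\qed

\section{Forms of higher degree}
For $T$ in $\Lambda^pV$, $p\ge3$, let $q_p(T)$ be the sum on the left-hand side of Theorem \ref{higher}. Thus $q_3(T)=|\ep(T)|^2$. For $p\ge4$ we have
\begin{equation}\label{rec}
\sum_iq_{p-1}(e_i\hook T)=(p-2)\,q_p(T),\qquad\sum_i|e_i\hook T|^2=p\,|T|^2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{higher}:}\\
Consider first $p=4$. If $(\g,V)$ is not adjoint, then $\g^{[1]}=0$, and Theorem \ref{gap} together with \eqref{rec} gives $2q_4(T)\ge|T|^2$.

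If $(\g,V)$ is adjoint, let $\varphi$ be the Cartan form, normalised to unit length. For all $v$ in $V$,
$$|\langle v\hook T,\varphi\rangle|=|\langle T,v\wedge\varphi\rangle|\le|T||v| ,$$
so that $\sum_i\langle e_i\hook T,\varphi\rangle^2\le|T|^2$. The last part of Theorem \ref{gap} then gives
$$2q_4(T)\ge\tfrac23\big(4|T|^2-|T|^2\big)=2|T|^2 .$$
In both cases $q_4(T)\ge\frac12|T|^2$, which is the claim for $p=4$.

If the claim holds in degree $p-1\geq 4$, then \eqref{rec} yields
$$(p-2)\,q_p(T)\ge\frac{(p-1)(p-2)}{24}\;p\,|T|^2 ,$$
and it holds in degree $p$ as well.\qed

\end{document}
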